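\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\SLtwoC}{\mathrm{SL}(2,{\mathbf C})}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[A double counting proof of the Hu--Tan--Zhang identity]{A double counting proof of the Hu--Tan--Zhang identity for the once punctured torus group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the identity of Hu, Tan and Zhang for $\SLtwoC$-characters of the once punctured torus group satisfying the Bowditch conditions. Each Farey triangle carries three weights with sum zero, and the identity results from adding these weights vertex by vertex. Absolute convergence is derived directly from the Bowditch conditions. The same count gives the weighted and Anosov versions of the identity.
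\end{abstract}

\maketitle

\section{{\bf Introduction}}\label{s:intro}

McShane \cite{mcshane} discovered that the lengths of the simple closed geodesics $\gamma$ on a once punctured torus $T$, in any complete hyperbolic metric of finite area, satisfy
\begin{equation}\label{eqn:mcshane}
\sum_{\gamma}\frac{1}{1+e^{l(\gamma)}}=\frac12 .
\end{equation}
Bowditch reproved (\ref{eqn:mcshane}) using trace identities \cite{bowditch96} and extended it to a class of type-preserving representations into $\SLtwoC$ \cite{bowditch98}. Tan, Wong and Zhang \cite{twz} developed his theory for an arbitrary peripheral trace. Building on this, Hu, Tan and Zhang \cite{htz} found a generalization of (\ref{eqn:mcshane}) whose terms are algebraic functions of the traces, and later an $n$-variable version \cite{htz2}. Other proofs have been given for real traces, by Hines \cite{hines} for (\ref{eqn:mcshane}) and by O'Sullivan \cite{osullivan} for the identity of \cite{htz}.

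In this paper we prove the identity of \cite{htz}, for complex traces, by changing the order of summation in one absolutely convergent series.

Let $\rho:\pi_1(T)\to\SLtwoC$ be an irreducible representation. Put
\[
\mu=\tr\rho(aba^{-1}b^{-1})+2,
\]
where $\{a,b\}$ is any free basis of $\pi_1(T)$. Irreducibility is equivalent to $\mu\ne4$. Denote by $\Omega$ the set of isotopy classes of essential simple closed curves on $T$. For $X,Y,\ldots\in\Omega$ we write $x=\tr\rho(X)$, $y=\tr\rho(Y)$, and so on. The {\it Bowditch conditions} are:
\begin{itemize}
\item[(i)] $x\notin[-2,2]$ for every $X\in\Omega$;
\item[(ii)] $|x|\le2$ for only finitely many $X\in\Omega$.
\end{itemize}
Taking the square root with positive real part, set
\[
h_{\mu,p}(x)=\frac12\left(1-\frac{x^2-(1-p)\mu}{x^2-\mu}\sqrt{1-\frac4{x^2}}\right),
\qquad h_\mu=h_{\mu,1/3}.
\]
The main theorem of \cite{htz} is the following.

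\begin{thm}\label{thm:main}
If the irreducible representation $\rho$ satisfies the Bowditch conditions, then $x^2\neq\mu$ for all $X\in\Omega$, and
\[
\sum_{X\in\Omega}h_\mu(x)=\frac12 ,
\]
the series being absolutely convergent.
\end{thm}

Our proof also yields two variants from \cite{htz}. The first is modelled on Bowditch's identity for punctured torus bundles \cite{bowditch97}.

\begin{thm}\label{thm:anosov}
Suppose that an Anosov mapping class $\theta$ fixes the conjugacy class of the irreducible representation $\rho$, and that {\rm(i)} and {\rm(ii)} hold with $\Omega/\theta$ in place of $\Omega$. Then $\sum_{[X]\in\Omega/\theta}h_\mu(x)=0$, with absolute convergence.
\end{thm}

For the second, split $\Omega=\Omega_1\sqcup\Omega_2\sqcup\Omega_3$ according to homology classes mod $2$.

\begin{thm}\label{thm:weighted}
Let $\rho$ be as in Theorem \ref{thm:main}, and let $p_1,p_2,p_3$ be complex numbers with sum $1$. Then $\sum_{i=1}^3\sum_{X\in\Omega_i}h_{\mu,p_i}(x)=\frac12$, with absolute convergence.
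\end{thm}

\noindent{\bf Remark.}
Both proofs in \cite{htz} sum an edge function over growing circular sets of edges in the tree dual to the Farey triangulation, and then need an error estimate to identify the limit. They rely on the attracting subtree and the Fibonacci growth theorem of \cite{bowditch98,twz}. Here there are no circular sets and no error term, and the convergence is proved from scratch. We assume only the classical trace identities and elementary properties of Farey fractions.

Several ideas come from earlier work. The setting, and the linear recurrence around a vertex, are Bowditch's. The sum in Proposition \ref{prop:fan}(b) appears in the second proof in \cite{htz}, where the quantity $\mu/(xyz)$ is shared among three curves; that proof treats the remaining terms by Bowditch's limit argument. Our proof of Proposition \ref{prop:conv} shortens the strategy of \cite{bowditch98,twz}: its first step corresponds to the descending ray lemma \cite[Lemma 3.11]{twz}, and its second to the lower Fibonacci bound in \cite[Theorem 3.3]{twz}. The main new ingredient is the system of corner weights (\ref{eqn:weights}). The count itself is analogous to Banchoff's count of critical points on a polyhedral surface \cite{banchoff}.

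\medskip

In \S\ref{s:prelim} we fix notation, state two summation results and define the weights. The theorems are deduced in \S\ref{s:proofs}, and the two summation results are proved in \S\ref{s:appendix}.

\section{Preliminary setting and formulations}\label{s:prelim}

\textbf{The Farey triangulation.}
Slopes identify $\Omega$ with ${\mathbf Q}\cup\{\infty\}$, the vertex set of the Farey triangulation. Reduced fractions $s/r$ and $s'/r'$ are adjacent when $|sr'-s'r|=1$. The neighbors of a vertex $X$ form a sequence $(Y_n)_{n\in\mathbf Z}$, and the triangles at $X$ are the $\{X,Y_{n-1},Y_n\}$.

Define the {\it height} by $H(s/r)=|r|+|s|$. A vertex other than $\infty$ and $0$ has exactly two neighbors of smaller height, its {\it parents}. They are adjacent, and their heights add up to its height. Its other neighbors have greater height. For adjacent vertices write $X\prec Y$ if $H(X)<H(Y)$, and settle the only tie by $\infty\prec0$.

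We write a triangle as $\Delta=(X,Y,Z)$ with $X\prec Y\prec Z$, and speak of its {\it first}, {\it middle} and {\it last} vertex. Thus $X$ and $Y$ are the parents of $Z$. A vertex is first in all of its triangles, with these exceptions:
\begin{itemize}
\item $0$ is the middle vertex of the two triangles $(\infty,0,\pm1)$;
\item a vertex $U$ with parents $V,W$ is last in $\{U,V,W\}$, and is the middle vertex of the two triangles adjacent to this one along $UV$ and $UW$.
\end{itemize}
Given $\Delta=(X,Y,Z)$, let $\{X,Y,Z'\}$ be the other triangle on the edge $XY$. Unless $XY$ is the edge joining $\infty$ and $0$, this triangle has last vertex $Y$, and we call it the {\it predecessor} of $\Delta$. Every triangle is the predecessor of two others.

\vskip 5pt

\textbf{Trace relations.}
For adjacent triangles $\{X,Y,Z\}$ and $\{X,Y,Z'\}$, in any order of the vertices, the classical trace identities (see \cite{goldman}) give
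\begin{equation}\label{eqn:relations}
x^2+y^2+z^2-xyz=\mu,\qquad z+z'=xy,
\end{equation}
and therefore
\begin{equation}\label{eqn:product}
zz'=x^2+y^2-\mu .
\end{equation}
Put $\pi(\Delta)=xyz$. The hypotheses of each of the three theorems imply
\begin{equation}\label{eqn:standing}
\mu\ne4,\qquad x\notin[-2,2]\ \text{ for all }X\in\Omega,\qquad \inf_{X\in\Omega}|x|>0,
\end{equation}
and we assume (\ref{eqn:standing}) from now on. In particular $x=\lambda+\lambda^{-1}$ for a unique $\lambda=\lambda(X)$ with $|\lambda|>1$.

\vskip 5pt

\textbf{Two summation results.}
The first concerns the triangles at one vertex.

\begin{prop}\label{prop:fan}
Fix $X\in\Omega$.

{\rm(a)} The ratio $z/y$ tends to $\lambda(X)$ as $(X,Y,Z)$ runs through the triangles with first vertex $X$.

{\rm(b)} We have $x^2\ne\mu$ and, with absolute convergence,
\[
\sum_{\Delta\ni X}\frac1{\pi(\Delta)}=\frac{1}{x^2-\mu}\sqrt{1-\frac4{x^2}}.
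\]
\end{prop}

In the second, $\Omega'$ is either $\Omega$ or the set $\Omega^+$ of vertices with slope in $[0,\infty]$. The latter case is needed only for Theorem \ref{thm:anosov}.

\begin{prop}\label{prop:conv}
If only finitely many $X\in\Omega'$ have $|x|\le2$, then
\[
\sum_{\Delta=(X,Y,Z)\subset\Omega'}\left|\frac{x}{yz}\right|<\infty .
\]
\end{prop}

\textbf{Corner weights.}
To the three corners of $\Delta=(X,Y,Z)$ we assign the weights
\begin{equation}\label{eqn:weights}
c(\Delta,X)=\frac{\frac23\mu-x^2}{xyz},\qquad
c(\Delta,Y)=\frac{x^2-\frac13\mu}{xyz},\qquad
c(\Delta,Z)=\frac{-\frac13\mu}{xyz}.
\end{equation}
Their sum is zero. Since $|x|$ is bounded away from $0$, each of them has modulus at most $C|x/(yz)|$, with $C$ independent of $\Delta$.

\section{{\bf Proofs of the theorems}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:conv}, the sum of the weights of all corners converges absolutely. Grouping by triangles shows that it is $0$. We now group by vertices.

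Fix $U\in\Omega$, and for each triangle $\Delta=(X,Y,Z)$ containing $U$ write
\begin{equation}\label{eqn:split}
c(\Delta,U)=\frac{\frac23\mu-u^2}{\pi(\Delta)}+d(\Delta,U).
\end{equation}
By Proposition \ref{prop:fan}(b), $u^2\ne\mu$, and the first terms on the right add up to $2h_\mu(u)-1$. By (\ref{eqn:weights}) and (\ref{eqn:product}),
\[
d(\Delta,X)=0,\qquad d(\Delta,Y)=\frac{x^2+y^2-\mu}{xyz}=\frac{z'}{xy},\qquad d(\Delta,Z)=\frac{z^2-\mu}{xyz}.
\]
So only the triangles in which $U$ is not first contribute to $\sum_{\Delta\ni U} d(\Delta,U)$. If $U$ has parents $V,W$, there are three of these, and by (\ref{eqn:relations}) they contribute
\[
\frac{u^2-\mu}{uvw}+\frac{w}{uv}+\frac{v}{uw}=1 .
\]
If $U=0$, there are two, $(X,Y,Z)$ and $(X,Y,Z')$, and they contribute $(z'+z)/(xy)=1$. If $U=\infty$, there are none. Hence
\begin{equation}\label{eqn:vertexsum}
\sum_{\Delta\ni U}c(\Delta,U)=
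\begin{cases}
2h_\mu(u), & U\ne\infty,\\
2h_\mu(u)-1, & U=\infty .
\end{cases}
\end{equation}
Summing over $U$, we find that $\sum_U h_\mu(u)$ converges absolutely and that $2\sum_U h_\mu(u)-1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Put $p_U=p_i$ for $U\in\Omega_i$, and replace the three numerators in (\ref{eqn:weights}) by
\[
(1-p_X)\mu-x^2,\qquad x^2-p_Y\mu,\qquad -p_Z\mu .
\]
These still have sum zero, because a triangle has one vertex in each $\Omega_i$. In (\ref{eqn:split}) replace $\frac23$ by $1-p_U$. The terms $d(\Delta,U)$ are then unchanged, so (\ref{eqn:vertexsum}) holds with $h_{\mu,p_U}$ in place of $h_\mu$. Now sum over $U$ as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anosov}]
We use an order in which every vertex has two parents. Let $\xi$ be one of the two irrational slopes fixed by $\theta$. Put $f(r,s)=s-\xi r$, and order $\Omega$ by the new height $H_\xi(s/r)=|f(r,s)|$. Since $\theta$ multiplies $H_\xi$ by a constant, it preserves this order, and hence the weights (\ref{eqn:weights}) defined by it.

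If $U$ is represented by the primitive vector $\mathbf u\in{\mathbf Z}^2$, its neighbors are represented by $\mathbf v+n\mathbf u$, $n\in\mathbf Z$, for some $\mathbf v$. As $f(\mathbf v)/f(\mathbf u)$ is irrational, exactly two of them are lower than $U$, and these two are consecutive. So the computation of (\ref{eqn:vertexsum}) gives $\sum_{\Delta\ni U}c(\Delta,U)=2h_\mu(u)$ for every $U$, without exception. The group $\langle\theta\rangle$ acts freely on vertices and on triangles. The theorem therefore follows by summing the weights over $\theta$-orbits of corners in the two ways, provided $\sum|x/(yz)|$ converges over $\theta$-orbits of triangles.

The triangles separating the two fixed slopes form finitely many orbits. Each has one side cutting off a half-plane whose boundary interval contains neither fixed slope. These half-planes contain all the other triangles, and $\langle\theta\rangle$ permutes them freely with finitely many orbits. Take one of them. A change of basis identifies its vertices with $\Omega^+$, the lower of its two endpoints becoming $\infty$. As $f$ does not vanish on the corresponding cone, $H_\xi$ is additive under Farey sums there, so each of its triangles is ordered as in \S\ref{s:prelim}. Apart from the endpoints, no two of its vertices lie in the same $\theta$-orbit, so only finitely many have $|x|\le2$. Proposition \ref{prop:conv} now gives the convergence.
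\end{proof}

\section{Appendix: Proofs of the two summation results}\label{s:appendix}

\begin{proof}[Proof of Proposition \ref{prop:fan}]
Let $Y_n$ be the neighbors of $X$. By (\ref{eqn:relations}), $y_{n-1}+y_{n+1}=xy_n$, so $y_n=A\lambda^n+B\lambda^{-n}$ for some constants $A,B$. Neither constant vanishes, since $\inf|y_n|>0$. Thus $|y_n|$ grows exponentially with $|n|$, and
\[
y_{n\pm1}/y_n\to\lambda\quad\text{as }n\to\pm\infty .
\]
This gives (a), because $H(Y_n)$ increases with $|n|$ at both ends of the sequence.

By (\ref{eqn:product}), $y_{n-1}y_{n+1}=x^2+y_n^2-\mu$, that is,
\[
\frac{x^2-\mu}{y_{n-1}y_n}=\frac{y_{n+1}}{y_n}-\frac{y_n}{y_{n-1}} .
\]
Summing over $n\in\mathbf Z$ and dividing by $x$, we get
\[
(x^2-\mu)\sum_{\Delta\ni X}\frac1{\pi(\Delta)}=\frac{\lambda-\lambda^{-1}}{x}=\frac{1-\lambda^{-2}}{1+\lambda^{-2}} .
\]
The right side has positive real part, and its square is $1-4/x^2$. This proves (b).
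\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
All vertices and triangles are taken in $\Omega'$. Call a vertex $X$ {\it small} if $|x|\le2$, and a triangle $(X,Y,Z)$ {\it bad} if $2|z|<|xy|$.

\smallskip
{\it Step 1. There are only finitely many bad triangles.}
Since $|x|<2|\lambda(X)|$, Proposition \ref{prop:fan}(a) shows that each vertex lies in only finitely many bad triangles. So it is enough to show that the set $\mathcal B$ of bad triangles with no small vertex is finite. If $(X,Y,Z)\in\mathcal B$ has a predecessor, that predecessor is bad, because
\[
|xz'|\ge|x|\,(|xy|-|z|)>\tfrac12|x|^2|y|>2|y| .
\]
Hence all but finitely many members of $\mathcal B$ have a predecessor in $\mathcal B$. If $\mathcal B$ is infinite, K\"onig's lemma therefore gives an infinite sequence $\Delta_n=(X_n,Y_n,Z_n)$ in $\mathcal B$, each term the predecessor of the next.

Put $E_n=|x_n|^2+|y_n|^2+|z_n|^2$. In passing from $\Delta_{n-1}$ to $\Delta_n$, the value $z_n'$ is replaced by $z_n$, and $|z_n'+z_n|=|x_ny_n|>2|z_n|$. By the parallelogram law,
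\[
|z_n'-z_n|^2=2|z_n'|^2+2|z_n|^2-|z_n'+z_n|^2<2\bigl(|z_n'|^2-|z_n|^2\bigr)=2(E_{n-1}-E_n).
\]
So $E_n$ decreases, the traces on the $\Delta_n$ are bounded, and $z_n'-z_n\to0$.

Relabel $x_n,y_n$ as $a_n,b_n$, where $b_n$ belongs to the vertex that is not in $\Delta_{n+1}$. Then
\[
a_nb_n-2z_n=z_n'-z_n\to0,\qquad 2b_n-a_nz_n=z_{n+1}'-z_{n+1}\to0 .
\]
A limit point $(a,b,z)$ of $(a_n,b_n,z_n)$ thus satisfies $ab=2z$, $az=2b$ and $|b|\ge2$. It follows that $a^2=4$, and so
\[
\mu=a^2+b\bigl(b-\tfrac12az\bigr)+z\bigl(z-\tfrac12ab\bigr)=4 ,
\]
contrary to (\ref{eqn:standing}).

\smallskip
{\it Step 2. The series $\sum_U|u|^{-2}$ converges.}
Choose $\delta>0$ with $\delta<\log|\lambda(X)|$ for each of the finitely many small $X$. Define a positive function $\ell$ on the vertices by $\ell(U)=\delta$ if $U$ is small, and $\ell(U)=\log|u/2|$ otherwise. We claim that
\begin{equation}\label{eqn:super}
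\ell(Z)\ge\ell(X)+\ell(Y)
\end{equation}
for all but finitely many triangles $(X,Y,Z)$. Discard the finitely many triangles that are bad or have $Y$ or $Z$ small. If $X$ is not small, (\ref{eqn:super}) says exactly that the triangle is not bad. If $X$ is small, it says that $|z/y|\ge e^\delta$, which by Proposition \ref{prop:fan}(a) fails only finitely often. This proves the claim.

Choose $\varepsilon>0$ so that $\ell\ge\varepsilon H$ at $\infty$, at $0$, and at the last vertices of the triangles where (\ref{eqn:super}) fails. Since $H(Z)=H(X)+H(Y)$, induction on the height gives $\ell\ge\varepsilon H$ everywhere. Thus $|u|\ge e^{\varepsilon(|r|+|s|)}$ whenever $U=s/r$ is not small, and $\sum_U|u|^{-2}<\infty$.

\smallskip
Finally, a triangle that is not bad satisfies $|x/(yz)|\le2|y|^{-2}$, and each vertex is the middle vertex of at most two triangles. The proposition follows from Steps 1 and~2.
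\end{proof}

\end{document}
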